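\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\Large\bf A Triangular System for Singular Vectors of $sl(n)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Xu described the singular vectors of a Verma module over $sl(n)$ by a system
of second-order partial differential equations, and found all its solutions
in a space of truncated power series. We give a short proof of his theorem.
A solution of fixed weight and $n-1$ of its first derivatives satisfy a
triangular linear system. After a permutation of the weight, two rows of this
system force the derivatives to vanish, and induction on $n$ gives the
possible weights and their multiplicities together. The proof covers every
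highest weight $\lambda$. The dimension of the solution space is the size of
the Weyl group orbit of $\lambda+\rho$, which is $n!$ precisely when
$\lambda+\rho$ is regular.
\end{abstract}

\section{Introduction}

A weight vector of a Verma module $M_\lambda$ is called {\it singular} if it
is nonzero and is killed by the positive root vectors. Such vectors describe
the homomorphisms between Verma modules. Verma [V] showed that a singular
vector is determined up to a scalar by its weight, and the weights that occur
were found by Verma and by Bernstein, Gel'fand and Gel'fand [BGG]. Malikov,
Feigin and Fuchs [MFF] wrote singular vectors as products of complex powers
of negative simple root vectors.

For $sl(n)$, Xu [X1] realized these powers as operators on a space $\cA_1$ of
formal series containing $M_\lambda$. The condition of being singular then
becomes a system of $n-1$ differential equations. His main result
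[X1, Theorem 3.2] says that the solutions in $\cA_1$ are spanned by $n!$
explicit series $\theta_{\vec i}$. His proof, which also appears in [X2],
first solves the last $n-2$ equations by an analysis of leading coefficients.
It then substitutes the result into the first equation, computes two
coefficients to get a polynomial condition on one exponent, and lowers the
rank.

Xiao computed the solutions attached to reflections in [XW1], and extended
the theorem to all semisimple Lie algebras in [XW2]. In the latter work, the
multiplicity of a weight is bounded by passing to leading terms and proving
that a matrix of structure constants has full rank. The weights that occur
are determined in a further step. The standard tool for a restriction of this
kind on weights is Harish-Chandra's theorem on central characters
[H, \S 23.3].

In this paper, both the weights and their multiplicities are read off from
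one identity. It says that a solution and its derivatives in the variables of
the first column form an eigenvector of a triangular matrix. The diagonal of
this matrix is the weight of the solution, which we are free to permute, and
the entries just above the diagonal are invertible. These two facts reduce
$n$ to $n-1$ in a few lines. We need no leading terms, rank computations,
central characters or braid relations, and the only theorem quoted is that of
Poincar\'e, Birkhoff and Witt. The argument is specific to $sl(n)$.

One clause of [X1, Theorem 3.2] needs a correction. The dimension is stated
there to be $n!$ for every $\lambda$, which already fails for $sl(2)$ with
highest weight $-1$ (Example 4.1). This clause is absent from the later
statement [X2, Theorem 3.1]. We prove the spanning assertion for every
$\lambda$ and find the exact dimension in all cases.

The constructions of Section 2 are due to Xu [X1, X2], building on [MFF], and
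the interpolation in Lemma 2.2 is carried out as in [XW2]. We include their
proofs for completeness. Our contribution is the argument of Section 3. The
idea of considering eigenvectors of the matrix of generators of $gl(n)$ comes
from the theory of characteristic identities (see Green [G]). Related
Hessenberg matrices occur in formulas for \v{S}apovalov elements (see
Musson [M]).

We work over $\C$, write $\N=\{0,1,2,\dots\}$, and let
$\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\C^n$. Section 2 sets
up the system and constructs the series $\theta_{\vec i}$. Section 3 proves
that they span all solutions. Section 4 contains two examples.

\section{Equations and Explicit Solutions}

This section recalls Xu's system and the symmetry that produces its
solutions.

Let $E_{i,j}$ be the matrix units of $gl(n)$, and put
$h_i=E_{i,i}-E_{i+1,i+1}$. Let $M_\lambda$ be the Verma module of $sl(n)$
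with highest weight vector $v_\lambda$, where
$h_iv_\lambda=\lambda_iv_\lambda$. Choose
$\ell=(\ell_1,\dots,\ell_n)\in\C^n$ with
\begin{equation}
\ell_i-\ell_{i+1}=\lambda_i+1\qquad(1\le i<n),
\end{equation}
so that $\ell$ represents $\lambda+\rho$. Letting the identity matrix act by
a suitable scalar, we make $M_\lambda$ a $gl(n)$-module in which the elements
$H_i=E_{i,i}+n-i$ satisfy $H_iv_\lambda=\ell_iv_\lambda$. Note that
$h_i=H_i-H_{i+1}-1$.

For $\alpha_{k,j}\in\N$, put
$P_k=E_{k,1}^{\alpha_{k,1}}\cdots E_{k,k-1}^{\alpha_{k,k-1}}$, a product of
commuting factors. By the Poincar\'e--Birkhoff--Witt theorem, the vectors
$P_2\cdots P_nv_\lambda$ form a basis of $M_\lambda$. We identify them with
the monomials $\prod x_{k,j}^{\alpha_{k,j}}$ of
$\cA=\C[x_{k,j}\mid 1\le j<k\le n]$, and write
$\partial_{k,j}=\partial/\partial x_{k,j}$.

\medskip
{\bf Proposition 2.1}. {\it On $\cA$ we have
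\begin{align}
H_i&=\ell_i+\sum_{j<i}x_{i,j}\partial_{i,j}
     -\sum_{k>i}x_{k,i}\partial_{k,i},\label{H}\\
E_{k,i}&=x_{k,i}+\sum_{j<i}x_{k,j}\partial_{i,j}\qquad(k>i),\label{E}
\end{align}
and $E_{i,i+1}$ acts as}
\begin{equation}\label{d}
\begin{split}
d_i={}&\Big(\lambda_i-\sum_{k>i}x_{k,i}\partial_{k,i}
      +\sum_{k>i+1}x_{k,i+1}\partial_{k,i+1}\Big)\partial_{i+1,i}\\
     &+\sum_{j<i}x_{i,j}\partial_{i+1,j}
      -\sum_{k>i+1}x_{k,i+1}\partial_{k,i}.
\end{split}
\end{equation}

{\it Proof}. Formula \eqref{H} adds up the weights of the factors. For
\eqref{E}, move $E_{k,i}$ to the right until it joins $P_k$. The only nonzero
brackets on the way are $[E_{k,i},E_{i,j}]=E_{k,j}$ with $j<i$, and $E_{k,j}$
commutes with $P_i,\dots,P_k$.

For \eqref{d}, move $E_{i,i+1}$ to the right until it kills $v_\lambda$. Its
bracket with a factor $E_{i+1,j}$, $j<i$, is $E_{i,j}$, which moves freely to
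the left into $P_i$. Its bracket with a factor $E_{k,i}$, $k>i+1$, is
$-E_{k,i+1}$, which stays in $P_k$. These give the second line of \eqref{d}.
The first line comes from the case $k=i$ of the usual relation
\begin{equation}\label{sl2}
[E_{k,k+1},E_{i+1,i}^a]=\delta_{k,i}\,aE_{i+1,i}^{a-1}(h_i+1-a)
\qquad(a=1,2,\dots),
\end{equation}
with $h_i$ acting on $P_{i+2}\cdots P_nv_\lambda$. $\qquad\Box$
\medskip

The system to be solved is
\begin{equation}\label{sys}
d_1z=d_2z=\cdots=d_{n-1}z=0.
\end{equation}
Write $t_i=x_{i+1,i}$, and let $\cA_0$ be the polynomial algebra in the
remaining variables. Xu's space $\cA_1$ consists of the finite sums of formal
series
\begin{equation}\label{series}
\sum_{\vec j\in\N^{n-1}}f_{\vec j}\;
t_1^{\mu_1-j_1}\cdots t_{n-1}^{\mu_{n-1}-j_{n-1}},
\qquad \mu_i\in\C,\quad f_{\vec j}\in\cA_0 .
\end{equation}
A differential operator with polynomial coefficients acts termwise on
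$\cA_1$, and it is determined by its action on $\cA$. Hence the operators
above make $\cA_1$ a $gl(n)$-module.

We say that $z\in\cA_1$ has {\it weight} $m\in\C^n$ if $H_iz=m_iz$ for all
$i$; thus our weights include the shift by $\rho$. By \eqref{H}, the constant
$1$ has weight $\ell$, and a factor $x_{k,j}^a$ adds
$a(\epsilon_k-\epsilon_j)$ to the weight of a monomial. Let $\cS$ be the
space of solutions of \eqref{sys} in $\cA_1$, and let $\cS(m)$ be the
subspace of those of weight $m$.

By \eqref{E}, the operator $\eta_i=E_{i+1,i}$ equals $t_i+D_i$, where
$D_i=\sum_{j<i}x_{i+1,j}\partial_{i,j}$ commutes with $t_i$. Define
\begin{equation}\label{power}
\eta_i^a=\sum_{p=0}^\infty\binom{a}{p}t_i^{a-p}D_i^p\qquad(a\in\C).
\end{equation}
Since $D_i$ raises the exponent of no $t_k$, only finitely many pairs
$(p,\vec j)$ contribute to a given monomial in the $t_k$ when \eqref{power}
is applied to \eqref{series}. So $\eta_i^a$ acts on $\cA_1$. It is the
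ordinary power for $a\in\N$, and Vandermonde's identity gives
$\eta_i^a\eta_i^b=\eta_i^{a+b}$. In particular, {\it $\eta_i$ is invertible
on $\cA_1$}.

\medskip
{\bf Lemma 2.2}. {\it Let $s_im$ be obtained from $m$ by exchanging $m_i$ and
$m_{i+1}$. Then
\begin{equation}
\sigma_i:\cS(m)\longrightarrow\cS(s_im),\qquad
\sigma_iz=\eta_i^{m_i-m_{i+1}}z,
\end{equation}
is an isomorphism. Hence $\dim\cS(m)$ does not depend on the order of the
entries of $m$.}

{\it Proof}. We claim that
\begin{equation}\label{comm}
[d_k,\eta_i^a]=\delta_{k,i}\,a\,\eta_i^{a-1}(H_i-H_{i+1}-a)\qquad(a\in\C).
\end{equation}
Apply the difference of the two sides to a fixed element of $\cA_1$, and
multiply by $t_i^{-a}$. By \eqref{power}, the coefficient of each monomial in
the result is a polynomial in $a$. It vanishes at all positive integers by
\eqref{sl2}, so it is zero. This proves \eqref{comm}.

Now take $a=m_i-m_{i+1}$ and $z\in\cS(m)$. Then $\eta_i^az$ is a solution by
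\eqref{comm}, and its weight is $m+a(\epsilon_{i+1}-\epsilon_i)=s_im$ by
\eqref{power}. In the same way, the inverse operator $\eta_i^{-a}$ maps
$\cS(s_im)$ into $\cS(m)$. $\qquad\Box$
\medskip

For each of the $n!$ vectors $\vec i=(i_1,\dots,i_{n-1})\in\N^{n-1}$ with
$i_p\le p$, set
\begin{equation}\label{theta}
\theta_{\vec i}=C_1C_2\cdots C_{n-1}(1),\qquad
C_p=\begin{cases}
\sigma_p\sigma_{p-1}\cdots\sigma_{i_p}&\mbox{if }i_p>0,\\
1&\mbox{if }i_p=0.
\end{cases}
\end{equation}
Explicitly, if $i=i_p>0$, then $C_p$ acts on a solution of weight $m$ as
\begin{equation}\label{block}
\eta_p^{m_i-m_{p+1}}\eta_{p-1}^{m_i-m_p}\cdots\eta_i^{m_i-m_{i+1}}.
\end{equation}
These are the series of [X1, (3.75)]. (In the recursion (3.71) for the
exponents given there, the empty product $i_p=0$ is to be read as $i_p=p+1$.)

\medskip
{\bf Proposition 2.3}. {\it Each $\theta_{\vec i}$ is a nonzero solution of
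\eqref{sys}, and every rearrangement of $\ell$ is the weight of some
$\theta_{\vec i}$.}

{\it Proof}. The first assertion follows from $1\in\cS(\ell)$ and Lemma 2.2.
The operator $C_p$ moves the entry of the weight in position $i_p$ to
position $p+1$, or does nothing if $i_p=0$, and it fixes the later entries.
So $i_{n-1}$ selects an arbitrary last entry, $i_{n-2}$ selects the preceding
one among those that remain, and so on. $\qquad\Box$

\section{Completeness of the Solutions}

We now show that \eqref{sys} has no further solutions. The first two of the
identities below restate $H_1z=m_1z$ and $d_1z=0$, and the others follow by
applying $d_2,d_3,\dots$ in turn.

\medskip
{\bf Lemma 3.1}. {\it Let $z\in\cS(m)$. Put $z_1=z$ and
$z_k=\partial_{k,1}z$ for $2\le k\le n$. Then}
\begin{equation}\label{key}
(m_i-\ell_1)z_i+\sum_{k>i}E_{k,i}z_k=0\qquad(1\le i\le n).
\end{equation}

{\it Proof}. Call the left side $R_i$. Since $E_{k,1}=x_{k,1}$ and
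$E_{k,2}=x_{k,2}+x_{k,1}\partial_{2,1}$, formulas \eqref{H} and \eqref{d}
give
\[
H_1=\ell_1-\sum_{k>1}E_{k,1}\partial_{k,1},\qquad
d_1=\partial_{2,1}(\ell_1-H_2)-\sum_{k>2}E_{k,2}\partial_{k,1}.
\]
Hence $R_1=(m_1-H_1)z=0$ and $R_2=-d_1z=0$.

Let $2\le i<n$. The only term of $d_i$ whose coefficient involves one of
$x_{2,1},\dots,x_{n,1}$ is $x_{i,1}\partial_{i+1,1}$. Differentiating
$d_iz=0$ therefore gives
\[
d_iz_i=-z_{i+1},\qquad d_iz_k=0\quad(k>i).
\]
Moreover, $[d_i,E_{i+1,i}]=h_i$ and $[d_i,E_{k,i}]=-E_{k,i+1}$ for $k>i+1$.
As $z_{i+1}$ has weight $m+\epsilon_1-\epsilon_{i+1}$, the operator
$h_i=H_i-H_{i+1}-1$ multiplies it by $m_i-m_{i+1}$. Thus
\[
d_iR_i=-(m_i-\ell_1)z_{i+1}+(m_i-m_{i+1})z_{i+1}
       -\sum_{k>i+1}E_{k,i+1}z_k=-R_{i+1},
\]
and all the $R_i$ vanish. $\qquad\Box$

\medskip
{\bf Theorem 3.2}. {\it Let $\lambda$ be arbitrary. The space $\cS(m)$ is
one-dimensional if $m$ is a rearrangement of $\ell$, and is zero otherwise.
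Moreover,
\begin{equation}\label{main}
\cS=\sum_{\vec i}\C\,\theta_{\vec i},\qquad
\dim\cS=\frac{n!}{n_1!\cdots n_s!},
\end{equation}
where $n_1,\dots,n_s$ are the multiplicities of the distinct entries of
$\ell$. In particular, the $n!$ series $\theta_{\vec i}$ form a basis of
$\cS$ if and only if $\ell_1,\dots,\ell_n$ are distinct.}

{\it Proof}. We show by induction on $n$ that if $\cS(m)\ne0$, then $m$ is a
rearrangement of $\ell$ and $\dim\cS(m)=1$. For $n=1$ this holds because
$\cA_1=\C$ and $H_1=\ell_1$.

Let $n>1$. By Lemma 2.2, we may assume that {\it the entries of $m$ equal to
$\ell_1$, if there are any, come first}. Take any nonzero $z\in\cS(m)$, and
let $r$ be the largest index with $z_r\neq0$. Equation \eqref{key} for $i=r$
reads $(m_r-\ell_1)z_r=0$, so $m_r=\ell_1$. If $r>1$, then also
$m_{r-1}=\ell_1$ by our ordering, and \eqref{key} for $i=r-1$ reads
$\eta_{r-1}z_r=0$. This is impossible, since $\eta_{r-1}$ is invertible.
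Hence $r=1$.

So $m_1=\ell_1$, and no element of $\cS(m)$ involves
$x_{2,1},\dots,x_{n,1}$. After lowering all indices by one, the series free
of these variables form the space $\cA_1$ for $n-1$. On them,
$H_2,\dots,H_n$ and $d_2,\dots,d_{n-1}$ are the operators \eqref{H} and
\eqref{d} attached to $(\ell_2,\dots,\ell_n)$. By the induction hypothesis,
$(m_2,\dots,m_n)$ is a rearrangement of $(\ell_2,\dots,\ell_n)$ and
$\dim\cS(m)=1$. This completes the induction.

Finally, let $z$ be any element of $\cS$. Its terms of weight $m$ form an
element of $\cA_1$, which is again a solution because $d_i$ shifts the weight
of every monomial by the same vector $\epsilon_i-\epsilon_{i+1}$. Only
finitely many $\cS(m)$ are nonzero, so $\cS=\bigoplus_m\cS(m)$. For each
rearrangement $m$ of $\ell$, the space $\cS(m)$ contains some
$\theta_{\vec i}\neq0$ by Proposition 2.3, and is therefore spanned by it.
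Counting the rearrangements gives \eqref{main}. $\qquad\Box$
\medskip

The singular vectors of $M_\lambda$ are the nonzero polynomials in the spaces
$\cS(m)$. We thus recover [X1, Corollary 3.4].

\medskip
{\bf Corollary 3.3}. {\it Up to scalars, the singular vectors of $M_\lambda$
are those $\theta_{\vec i}$ that are polynomials. Their number is at most
$n!$, with equality if and only if all $\lambda_i\in\N$.}

{\it Proof}. Only the case of equality remains to be discussed. If equality
holds, then the $\ell_i$ are distinct and each
$\sigma_i(1)=t_i^{\ell_i-\ell_{i+1}}$ is a polynomial, so $\lambda_i\in\N$.
Conversely, let all $\lambda_i\in\N$; then the $\ell_i$ are distinct. When
$C_p$ is applied in \eqref{theta}, the first $p+1$ entries of the weight are
still in their original order. So the exponents in \eqref{block} are positive
integers, and every $\theta_{\vec i}$ is a polynomial. $\qquad\Box$

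\section{Examples}

The two smallest cases illustrate Lemma 3.1 and the drop in dimension when
$\ell$ has repeated entries.

\medskip
{\bf Example 4.1}. Let $n=2$. Then
\begin{equation}
d_1(t_1^a)=a(\lambda_1+1-a)\,t_1^{a-1}\qquad(a\in\C),
\end{equation}
so $\cS$ is spanned by $1$ and $t_1^{\lambda_1+1}$. For $\lambda_1=-1$ these
coincide and $\dim\cS=1$. Hence the dimension $n!$ in [X1, Theorem 3.2] does
require a hypothesis on $\lambda$.

\medskip
{\bf Example 4.2}. Let $n=3$. For $z\in\cS(m)$, Lemma 3.1 is the eigenvector
equation
\begin{equation}
\begin{pmatrix}m_1&\eta_1&x_{3,1}\\0&m_2&\eta_2\\0&0&m_3\end{pmatrix}
\begin{pmatrix}z\\\partial_{2,1}z\\\partial_{3,1}z\end{pmatrix}
=\ell_1
\begin{pmatrix}z\\\partial_{2,1}z\\\partial_{3,1}z\end{pmatrix}.
\end{equation}
With $a=\lambda_1+1$ and $b=\lambda_2+1$, the six series $\theta_{\vec i}$
are
\begin{equation}
1,\qquad t_1^a,\qquad t_2^b,\qquad t_1^{a+b}t_2^b,\qquad F,\qquad t_1^bF,
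\end{equation}
where
\begin{equation}
F=\eta_2^{a+b}(t_1^a)=\sum_{p=0}^\infty
p!\binom{a}{p}\binom{a+b}{p}\,x_{3,1}^p\,t_1^{a-p}\,t_2^{a+b-p}.
\end{equation}
They are linearly independent when $ab(a+b)\neq0$. If exactly one of $a$,
$b$, $a+b$ is zero, they coincide in pairs and $\dim\cS=3$. If $a=b=0$, they
all equal $1$.

\vspace{0.6cm}
\noindent{\Large\bf References}

\begin{description}

\item[{[BGG]}] I. N. Bernstein, I. M. Gel'fand and S. I. Gel'fand, Structure
of representations generated by vectors of highest weight, {\it Funct. Anal.
Appl.} {\bf 5} (1971), 1--8.

\item[{[G]}] H. S. Green, Characteristic identities for generators of
$GL(n)$, $O(n)$ and $Sp(n)$, {\it J. Math. Phys.} {\bf 12} (1971),
2106--2113.

\item[{[H]}] J. E. Humphreys, {\it Introduction to Lie Algebras and
Representation Theory}, Springer, New York, 1972.

\item[{[MFF]}] F. G. Malikov, B. L. Feigin and D. B. Fuchs, Singular vectors
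in Verma modules over Kac--Moody algebras, {\it Funct. Anal. Appl.} {\bf 20}
(1986), 103--113.

\item[{[M]}] I. M. Musson, Explicit expressions for \v{S}apovalov elements in
Type A, arXiv:2203.02813.

\item[{[V]}] D.-N. Verma, Structure of certain induced representations of
complex semisimple Lie algebras, {\it Bull. Amer. Math. Soc.} {\bf 74}
(1968), 160--166.

\item[{[XW1]}] W. Xiao, Differential equations and singular vectors in Verma
modules over $\mathfrak{sl}(n,\C)$, arXiv:1503.06385.

\item[{[XW2]}] W. Xiao, Differential-operator representations of Weyl group
and singular vectors in Verma modules, arXiv:1703.01098.

\item[{[X1]}] X. Xu, Differential equations for singular vectors of $sl(n)$,
arXiv:math/0305180.

\item[{[X2]}] X. Xu, Differential-operator representations of $S_n$ and
singular vectors in Verma modules, arXiv:0903.4239.

\end{description}

\end{document}
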